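\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\irw}{\mathrm{irw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf Consistency and self-duality from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider conservative particle systems on a countable set. Such a system is called consistent if its evolution commutes with the removal of a random particle. Carinci, Giardin\`a and Redig proved that a reversible system is consistent if and only if it is self-dual with a duality function built from binomial coefficients. They also proved that consistency expresses the factorial moments of order $m$ through the dynamics of $m$ particles.

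We give one short proof of both results. The difference between the two sides of the desired relation satisfies a first-order recursion in the number of particles, and the source term is the commutator that defines consistency. Both implications can be read off from this identity. As an application, the generating function of the absorption probabilities is obtained from the binomial theorem.
\end{abstract}

\section{Introduction}

Self-duality reduces the correlation functions of order $m$ of a large particle system to a problem about $m$ particles. It underlies the ergodic theory of the symmetric exclusion process \cite{lig}, and its variants with absorbing sites are a main tool for systems driven by reservoirs \cite{kmp,cggr}. Carinci, Giardin\`a and Redig \cite{cgr} explained it through consistency, a property already used in \cite{kmp}: deleting a uniformly chosen particle has the same effect in law whether it is done before or after the evolution. In algebraic terms, the generator commutes with the annihilation operator $\cA$.

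There are two main results in \cite{cgr}, whose numbering we quote from the arXiv version of July 2019. Theorem 4.1 there states that consistency and self-duality are equivalent for reversible systems. Theorem 3.3 gives the factorial moments of a consistent system in terms of transition probabilities with fewer particles.

The proofs known to us go through the powers of $\cA$. In \cite{cgr}, self-duality is obtained from the method of symmetries of \cite{gkrv}: one computes $e^{\cA}$ and applies it to the diagonal duality function provided by reversibility. The converse uses the correspondence between duality functions and intertwining kernels \cite{groen}. The moment formula has a separate proof, in which particles are removed one by one and the orders of removal are counted. Floreani, Jansen, Redig and Wagner \cite[Theorem 3.5]{fjrw} extended the moment formula to general state spaces and derived self-duality from it. They compose the removal operators and identify the product with integration against a factorial measure. The exponential form of this operator appears again in \cite{fjw}.

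These proofs are already short, but the computation of $\cA^k$ or $e^{\cA}$ can be dropped altogether. We apply $\cA$ just once, to the \emph{difference} of the two sides of the relation to be proved. For a consistent system, the result shows that there can be no counterexample with a least number of particles. Read backwards, the same identity gives the converse. So one computation proves both theorems, in both directions, without any general result on duality. The moment formula is obtained for a countable set of sites, and reversibility turns out to be a consequence of self-duality.

The only combinatorial input is Lemma \ref{count}, which is not new. It is the double counting known in graph reconstruction as Kelly's lemma \cite{kelly}, and it is used in \cite[Proposition 3.2]{cgr} to get a recursion for the moments, which is then iterated. Our contribution is to notice that the other side of the relation obeys the same recursion, so that uniqueness can replace the iteration.

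Section 2 fixes the setting. Section 3 contains the theorem and its proof. In Section 4 we deduce the formulas of \cite{cgr} for systems with absorbing sites.

\section{Preliminary definitions}

\subsection{Configuration process}

Let $V$ be a countable set of sites. A configuration is an element $\eta\in\N_0^V$ with $|\eta|:=\sum_x\eta_x<\infty$, and $\delta_x$ is the configuration with a single particle, placed at $x$. The state space $\Omega$ is any set of configurations that is closed under the removal of a particle. This allows bounded as well as unbounded occupation numbers. We put $\Omega_n=\{\eta\in\Omega:|\eta|=n\}$.

\begin{definition}[Configuration process]
A \emph{configuration process} $\{\eta(t),\,t\ge0\}$ is a non-explosive continuous-time Markov chain on $\Omega$ that conserves $|\eta(t)|$. We write $\cL$ for its generator, $p_t(\eta,\xi)$ for its transition probabilities, and $\cS(t)f(\eta)=\E_\eta[f(\eta(t))]$. A measure $\nu$ on $\Omega$ is \emph{reversible} if
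\[
\nu(\eta)\,p_t(\eta,\xi)=\nu(\xi)\,p_t(\xi,\eta)\qquad\text{for all }\eta,\xi\in\Omega,\ t\ge0 .
\]
\end{definition}

\subsection{Annihilation operator and consistency}

\begin{definition}[Consistency]
The \emph{annihilation operator} is
\[
\cA f(\eta)=\sum_{x:\,\eta_x\ge1}\eta_x\,f(\eta-\delta_x).
\]
A configuration process is \emph{consistent} if $[\cL,\cA]=0$.
\end{definition}

We regard $\cL$, $\cS(t)$ and $\cA$ as matrices indexed by $\Omega$. On functions that are bounded on each $\Omega_n$, the sums defining the commutators with $\cA$ converge absolutely. Hence such a commutator vanishes on these functions exactly when all its entries vanish.

As usual, consistency can be stated for the semigroup instead of the generator. This form is the definition in \cite{fjrw}, and for finite $V$ the equivalence is immediate from $\cS(t)=e^{t\cL}$. We record the standard argument that covers infinite $V$ and unbounded rates.

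\begin{lemma}\label{semi}
A configuration process is consistent if and only if $[\cS(t),\cA]=0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
On each $\Omega_n$ and for bounded $f$, the function $\cS(t)f$ solves the backward equation $\partial_tu=\cL u$, $u(0)=f$ (see \cite[Section 2.8]{norris}). It is the only bounded solution. Indeed, let $T_k\to\infty$ be the jump times. By the integrated equation, the difference $v$ of two bounded solutions satisfies $v(t,\eta)=\E_\eta[v(t-T_k,\eta(T_k));\,T_k\le t]$ for $k=1$, hence for all $k$, so $v=0$.

Being a finite sum, $\cA$ commutes with $\partial_t$. If $[\cL,\cA]=0$, then $\cA\cS(t)f$ therefore solves the backward equation with initial value $\cA f$, and so equals $\cS(t)\cA f$. For the converse, differentiate at $t=0$.
\end{proof}

\section{Consistency, recursion relations and self-duality}

In this section we prove the two main results of \cite{cgr}. Both concern the function
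\[
F(\xi,\eta)=\prod_{x\in V}\binom{\eta_x}{\xi_x},\qquad \xi,\eta\in\Omega,
\]
which counts the sets of particles of $\eta$ that form the configuration $\xi$. In particular $F(\xi,\eta)\le2^{|\eta|}$, and for fixed $\eta$ it is non-zero for only finitely many $\xi$. So all expectations below are finite. Moreover,
\begin{equation}\label{diag}
F(\xi,\eta)=\mathbf 1_{\xi=\eta}\qquad\text{when }|\xi|=|\eta|.
\end{equation}

\begin{definition}[Self-duality]
A configuration process is \emph{self-dual} with duality function $D$ if
\[
\E_\eta[D(\xi,\eta(t))]=\E_\xi[D(\xi(t),\eta)]\qquad\text{for all }\xi,\eta\in\Omega,\ t\ge0,
\]
where $\{\xi(t),\,t\ge0\}$ is a copy of the process started from $\xi$.
\end{definition}

\begin{lemma}\label{count}
For all $\xi,\eta\in\Omega$ we have $\cA F(\xi,\cdot)(\eta)=(|\eta|-|\xi|)\,F(\xi,\eta)$.
\end{lemma}

\begin{proof}
A set of $|\xi|$ particles of $\eta$ survives exactly $|\eta|-|\xi|$ of the $|\eta|$ possible removals of one particle.
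\end{proof}

\begin{theorem}\label{main}
Let $\{\eta(t),\,t\ge0\}$ be a configuration process.
\begin{itemize}
\item[a)] The process is consistent if and only if, for all $m\ge0$, $\xi\in\Omega_m$, $\eta\in\Omega$ and $t\ge0$,
\begin{equation}\label{rec}
\E_\eta[F(\xi,\eta(t))]=\sum_{\zeta\in\Omega_m}p_t(\zeta,\xi)\,F(\zeta,\eta).
\end{equation}
\item[b)] Let $\nu$ be a strictly positive measure on $\Omega$. The process is self-dual with duality function $D(\xi,\eta)=F(\xi,\eta)/\nu(\xi)$ if and only if it is consistent and $\nu$ is reversible.
\end{itemize}
\end{theorem}

\begin{proof}
a) Fix $t$ and $\xi\in\Omega_m$, and let $W(\eta)$ be the left side of \eqref{rec} minus the right side. By \eqref{diag}, $W=0$ on $\Omega_m$. We claim that
\begin{equation}\label{key}
\boxed{\;(|\eta|-m)\,W(\eta)-\cA W(\eta)=[\cS(t),\cA]\,F(\xi,\cdot)(\eta).\;}
\end{equation}
Indeed, by Lemma \ref{count} the sum over $\zeta$ contributes nothing to the left side of \eqref{key}. By the same lemma and $|\eta(t)|=|\eta|$, the remaining term satisfies $(|\eta|-m)\,\E_\eta[F(\xi,\eta(t))]=\cS(t)\cA F(\xi,\cdot)(\eta)$.

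Suppose that the process is consistent, so that the right side of \eqref{key} is zero. If $W\not\equiv0$, take $\eta$ with $W(\eta)\ne0$ and $|\eta|$ minimal. Then $\cA W(\eta)=0$, and \eqref{key} forces $|\eta|=m$. But $W=0$ on $\Omega_m$, a contradiction.

Conversely, suppose that $W\equiv0$ for all $t$ and $\xi$. Then the right side of \eqref{key} is zero. For $|\eta|=|\xi|+1$ it is, by \eqref{diag}, the $(\eta,\xi)$ entry of $[\cS(t),\cA]$. All other entries vanish by conservation of particles, so the process is consistent.

\smallskip
b) For $\xi\in\Omega_m$, the self-duality relation multiplied by $\nu(\xi)$ reads
\[
\E_\eta[F(\xi,\eta(t))]=\sum_{\zeta\in\Omega_m}\frac{\nu(\xi)\,p_t(\xi,\zeta)}{\nu(\zeta)}\,F(\zeta,\eta).
\]
By \eqref{diag}, the cases $|\eta|=|\xi|$ of this relation say exactly that $\nu$ is reversible. When $\nu$ is reversible, the relation is \eqref{rec}.
\end{proof}

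\begin{remark}
For reversible $\nu$, part b) is \cite[Theorem 4.1]{cgr}. To compare part a) with \cite{cgr}, write $\eta=\sum_{i=1}^n\delta_{x_i}$ and $\eta^I=\sum_{i\in I}\delta_{x_i}$ for $I\subseteq\{1,\dots,n\}$. Exactly $F(\zeta,\eta)$ sets $I$ have $\eta^I=\zeta$, so \eqref{rec} becomes
\begin{equation}\label{lab}
\E_\eta[F(\xi,\eta(t))]=\sum_{|I|=m}\PP_{\eta^I}(\eta(t)=\xi).
\end{equation}
This is \cite[Theorem 3.3]{cgr}, where $V$ is assumed finite.
\end{remark}

\begin{remark}
The operator $\cA-|\eta|$ generates the process in which particles die independently at rate one. Lemma \ref{count} is the classical fact that $F(\xi,\cdot)$ is an eigenfunction of this operator, with eigenvalue $-|\xi|$. In these terms, the proof says that a consistent dynamics preserves each eigenspace, and that an eigenfunction with eigenvalue $-m$ is determined by its values on $\Omega_m$.
\end{remark}

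\begin{remark}
The simplification does not come from the discreteness of $V$. For finite counting measures on a Borel space, and a bounded measurable function $g$ of $m$-particle configurations, put $Kg(\eta)=\sum_{|I|=m}g(\eta^I)$. Then $Kg=g$ on $m$-particle configurations, and $\cA Kg=(|\eta|-m)Kg$ as in Lemma \ref{count}. If $\cS(t)$ is conservative and commutes with $\cA$, the same argument applied to $W=\cS(t)Kg-K\cS(t)g$ gives $W\equiv0$. This is the intertwining relation of \cite[Theorem 3.5]{fjrw}.
\end{remark}

\section{Systems with absorbing sites}

In this section we derive from \eqref{rec} the results of \cite{cgr} on absorption probabilities. We call a site $x$ \emph{absorbing} if $\eta_x(t)$ is non-decreasing in $t$, and write $\eta_x(\infty)$ for its limit. If $\xi$ is supported on absorbing sites, then $F(\xi,\eta(t))$ is non-decreasing, and letting $t\to\infty$ in \eqref{lab} gives \cite[Theorem 5.2]{cgr}.

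The generating function of the number of absorbed particles is found in \cite{cgr} by integrating a differential recursion and then arguing by induction. We obtain it from an expansion that holds at every time and for every set of sites. For $B\subseteq V$ we write $\eta_B=\sum_{x\in B}\eta_x$, and we use the convention $0^0=1$.

\begin{proposition}\label{gen}
Assume \eqref{rec}. For all $\eta\in\Omega_n$, $B\subseteq V$, $a,b\in\R$ and $t\ge0$,
\begin{equation}\label{expand}
\E_\eta\big[a^{\eta_B(t)}\,b^{\,n-\eta_B(t)}\big]
=\sum_{k=0}^n a^{n-k}(b-a)^k\sum_{|I|=k}\PP_{\eta^I}(\eta_B(t)=0).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=n-\eta_B(t)$ be the number of particles outside $B$. The binomial theorem gives $a^{n-Y}b^Y=\sum_{k=0}^n\binom Yk a^{n-k}(b-a)^k$. Counting the sets of $k$ particles outside $B$ gives
\[
\binom Yk=\sum_{\xi\in\Omega_k:\ \xi_B=0}F(\xi,\eta(t)).
\]
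Take expectations and apply \eqref{lab}.
\end{proof}

Let the superscript ``irw'' refer to independent particles, each moving as the given process does when it has a single particle.

\begin{corollary}\label{abs}
Consider a consistent configuration process with an absorbing site $0$. For $\eta\in\Omega_n$ and $a,b\in\R$,
\begin{equation}\label{diff}
\E_\eta\big[a^{\eta_0(\infty)}b^{\,n-\eta_0(\infty)}\big]-\E^{\irw}_\eta\big[a^{\eta_0(\infty)}b^{\,n-\eta_0(\infty)}\big]
=\sum_{k=2}^n\gamma_k(\eta)\,a^{n-k}(b-a)^k,
\end{equation}
where
\[
\gamma_k(\eta)=\sum_{|I|=k}\Big(\PP_{\eta^I}(\eta_0(\infty)=0)-\PP^{\irw}_{\eta^I}(\eta_0(\infty)=0)\Big).
\]
\end{corollary}

\begin{proof}
The given process satisfies \eqref{lab} by Theorem \ref{main}. Independent particles satisfy it too, since the particles with labels in $I$ evolve as the independent system started from $\eta^I$. Subtract the two versions of \eqref{expand} with $B=\{0\}$, and let $t\to\infty$. The terms $k=0,1$ cancel, because the two processes agree when there is at most one particle.
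\end{proof}

\begin{remark}
The choice $(a,b)=(z,1)$ in \eqref{diff} is \cite[Theorem 5.3]{cgr}. Now consider an exclusion or inclusion process between two reservoirs with densities $\rho_\ell$ and $\rho_r$. By the duality of \cite{cggr}, the steady-state expectation of its duality function is $\E_\eta[\rho_\ell^{\eta_0(\infty)}\rho_r^{\,n-\eta_0(\infty)}]$, computed for the dual process with absorbing sites. With this input, which is also the one used in \cite{cgr}, the choice $(a,b)=(\rho_\ell,\rho_r)$ gives \cite[Theorem 7.1]{cgr}. Related formulas for centered correlations, including at finite times, were derived from orthogonal polynomial duality in \cite{frs}.
\end{remark}

\end{document}
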